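\documentclass[12pt]{article}

\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ob}[theorem]{Observation}

\DeclareMathOperator{\reach}{reach}
\DeclareMathOperator{\best}{best}
\DeclareMathOperator{\pred}{pred}
\newcommand{\at}[2]{\langle #1,#2\rangle}
\newcommand{\RO}{\textsf{Reachable Object}}
\newcommand{\RM}{\textsf{Reachable Matching}}
\newcommand{\PE}{\textsf{Pareto Efficiency}}

\title{Pareto-Efficient Allocation Over a Tree Network:\\
Mobile Agents and Mobile Objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{titlepage}
\maketitle
\thispagestyle{empty}

\begin{abstract}
In a housing market on a network, the matching changes through swaps
that benefit both participants and take place across the edges of a
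graph. The vertices are the agents in the object-moving model of
Gourv\`es, Lesca, and Wilczynski, and the objects in the agent-moving
model of Li, Plaxton, and Sinha. The latter authors showed that, in
their model, a Pareto-efficient reachable matching can be computed in
polynomial time on generalized stars. They asked whether this result
extends to all trees, and whether it extends to the object-moving
model.

We answer both questions. In the agent-moving model, the problem is
NP-hard on trees with just two vertices of degree greater than two.
Thus, unless $\mathrm{P}=\mathrm{NP}$, the single such vertex allowed
in a generalized star is the limit of tractability. In the
object-moving model, we give an $O(n^4)$-time algorithm for
generalized stars, and we prove NP-hardness on trees of radius at most
four. All of these results are for strict preferences.
\end{abstract}
\end{titlepage}

\section{Introduction}
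\label{sec:intro}

A housing market, as defined by Shapley and Scarf~\cite{SS74},
consists of $n$ agents, each of whom owns one indivisible object and
ranks all $n$ objects. A central authority can reallocate the objects
Pareto-efficiently by means of the top trading cycles algorithm.
Without such an authority, trade is likely to be bilateral and local.
Only some matchings can then be reached, and it is natural to look for
one that is efficient among them.

Gourv\`es, Lesca, and Wilczynski~\cite{GLW17} formalized this setting
by placing the agents on the vertices of a graph and allowing two
neighbors to swap objects whenever both gain. This is the
\emph{object-moving model}. They considered three problems: whether a
given agent can obtain a given object (\RO), whether a given matching
can be reached (\RM), and how to find a reachable matching that no
other reachable matching dominates (\PE). They solved \PE\ in
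polynomial time on paths and on stars, and proved it NP-hard on
general graphs. They left it open on trees, and even on generalized
stars, which are obtained by gluing paths together at a common
endpoint. For generalized stars they raised the possibility of
combining their methods for paths and stars.

Li, Plaxton, and Sinha~\cite{LPS21} introduced the \emph{agent-moving
model}, in which the vertices are the objects and two agents can swap
when the objects they hold are adjacent. Besides obtaining
counterparts of the earlier results, they solved \PE\ on generalized
stars in $O(n^2\log n)$ time. They closed by asking whether this
result can be carried over to the object-moving model, and whether it
can be extended to trees. For the three problems, two models, and five
graph classes that they survey, exactly three cases were left
unclassified: \PE\ on trees in either model, and \PE\ on generalized
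stars in the object-moving model. To our knowledge, all three have
remained open.

{\bf Our Results.} We settle these three cases; see
Table~\ref{tbl:results}.

\begin{table}
\centering
\begin{tabular}{ccc}
\toprule
 & Object-moving & Agent-moving\\
\midrule
Star & poly-time~\cite{GLW17} & poly-time~\cite{LPS21}\\
Path & poly-time~\cite{GLW17} & poly-time~\cite{LPS21}\\
Generalized Star & {\bf poly-time} (Theorem~\ref{thm:star})
 & poly-time~\cite{LPS21}\\
Tree & {\bf NP-hard} (Theorem~\ref{thm:objects})
 & {\bf NP-hard} (Theorem~\ref{thm:agents})\\
Clique & NP-hard~\cite{MB20,LPS21} & NP-hard~\cite{LPS21}\\
\bottomrule
\end{tabular}
\caption{The complexity of \PE\ under strict preferences. The entries
in bold are new.}
\label{tbl:results}
\end{table}

Our first result is an $O(n^4)$-time algorithm for generalized stars
in the object-moving model. The algorithm of Li et al.\ is a serial
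dictatorship, and they point out that it is unclear how to get such a
process started when the objects move. Our algorithm never computes
the best reachable object of any agent in the whole network. It scans
the objects from worst to best in the ranking of the center agent, and
brings an object to the center exactly when this is possible and
improves the lexicographic optimum of the branch containing that
object. The lexicographic optimum is found by solving a path problem,
so the algorithm bears out the suggestion of Gourv\`es et al.

Our second result is that in the agent-moving model, \PE\ is NP-hard
on trees that consist of two generalized stars joined by a path. The
known hardness proofs for general graphs and
cliques~\cite{GLW17,LPS21} construct an instance in which it is hard
to tell whether everyone can get their favorite object. This approach
cannot work on trees, where \RM\ is solvable in polynomial time.
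Instead, we arrange that every satisfying assignment of a formula
yields its own reachable matching, and that this matching dominates
all reachable matchings that fail to certify satisfiability. The two
generalized stars encode the same formula. When both carry out a
satisfying assignment, each unlocks objects that compensate the agents
of the other for any opportunities they have passed up.

Our third result is that \PE\ is also NP-hard on trees in the
object-moving model. The plan is the same, but the compensation comes
from a four-agent gadget. The gadget can be used while an assignment
is being checked, and if it is not, then its agents can be made even
better off after the check succeeds.

{\bf Related work.} In the object-moving model, Huang and
Xiao~\cite{HX19} and Bentert et al.~\cite{BCFW19} solve \RO\ on paths
in polynomial time, and M\"uller and Bentert~\cite{MB20} classify \RM\
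on cycles and cliques. Huang and Xiao also prove that \PE\ is NP-hard
on paths if agents may be indifferent between objects and may swap
without gaining. They list the case of trees with strict preferences
as unsolved. Ito et al.~\cite{Ito22} study reachability under
dichotomous preferences. Brandt and Wilczynski~\cite{BW24} ask whether
swaps lead to a matching that is Pareto-optimal among all matchings,
as opposed to the reachable ones.

{\bf Organization of the paper.} Section~\ref{sec:prelims} fixes our
notation. Section~\ref{sec:star} contains the algorithm.
Sections~\ref{sec:agents} and~\ref{sec:objects} contain the hardness
proofs for the agent-moving and object-moving models, respectively.
These three sections can be read independently.
Section~\ref{sec:concs} mentions some open problems.

\section{Preliminaries}
\label{sec:prelims}

We write $[k]$ for $\{1,\ldots,k\}$. An instance consists of $n$
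agents, $n$ objects, a strict ranking of the objects for each agent,
an initial matching $\mu_0$, and a tree. All matchings are perfect,
and $\mu(a)$ is the object that agent $a$ holds in matching $\mu$. We
call $\mu_0(a)$ the \emph{endowment} of $a$. In the object-moving
model, the vertices of the tree are the agents and we call the objects
\emph{tokens}. In the agent-moving model, the vertices are the objects
and the tokens are the agents. In either case a matching places one
token on each vertex.

A \emph{swap} exchanges the tokens on two adjacent vertices, subject
to the condition that both agents involved prefer their new objects to
their old ones. A \emph{run} is a possibly empty sequence of swaps,
and $\reach(\mu)$ is the set of matchings produced by runs that start
from $\mu$. We write $\nu\succeq\mu$ if every agent $a$ likes $\nu(a)$
at least as well as $\mu(a)$. If in addition $\nu\neq\mu$, then $\nu$
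\emph{dominates} $\mu$. The problem \PE\ asks for a matching in
$\reach(\mu_0)$ that is dominated by no matching in $\reach(\mu_0)$.

An agent never regains an object that it has given up. This yields the
following standard fact~\cite{GLW17,HX19}.

\begin{ob}\label{ob:simple}
In any run, each token traces a simple path in the tree. In
particular, a token never returns across an edge that it has crossed,
and two tokens are swapped with each other at most once.
\end{ob}

A \emph{branch} at a vertex $c$ is a path that is joined to $c$ by an
edge at one of its ends and has no other edges to the rest of the
tree. For a branch $L$, we write $|L|$ for its number of vertices and
$\at{L}{d}$ for its vertex at distance $d$ from $c$. We call $d$ the
\emph{depth} of this vertex. A generalized star consists of a center
$c$ and some branches at $c$.

We write preference lists in \emph{increasing} order of preference,
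beginning with the endowment. The listed objects are said to be
\emph{acceptable} to the agent. All other objects are ranked below the
endowment, so the agent never holds them. A set appearing in a list
stands for its elements in an arbitrary order.

Both of our reductions are from 2P1N-SAT, which is
NP-complete~\cite{Y05} and is also used in~\cite{GLW17,BCFW19,LPS21}.
This is the satisfiability problem for CNF formulas in which each
variable has two positive occurrences and one negative occurrence, in
three different clauses. Throughout, $f$ denotes such a formula, with
variables $x_1,\ldots,x_r$ and nonempty clauses $C_1,\ldots,C_m$. Each
reduction builds a single instance of \PE\ such that the
satisfiability of $f$ can be read off from any solution.

\section{Pareto Efficiency on Generalized Stars with Mobile Objects}
\label{sec:star}

In this section we work in the object-moving model, on a generalized
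star with center agent $c$. We abbreviate $\mu(\at{L}{d})$ as
$\mu_L(d)$.

For a branch $L$, we write $\mu<_L\nu$ if $\mu$ and $\nu$ differ on
$L$ and, at the greatest depth $d$ at which they differ, agent
$\at{L}{d}$ prefers $\nu_L(d)$ to $\mu_L(d)$. We write $\mu\leq_L\nu$
if $\mu<_L\nu$ or the two matchings agree on $L$. This lexicographic
relation is a total preorder, and $\nu\succeq\mu$ implies
$\mu\leq_L\nu$.

A run is \emph{internal} to $L$ if it involves only agents of $L$. We
let $\best_L(\mu)$ denote the greatest matching, with respect to
$<_L$, that can be obtained from $\mu$ by a run internal to $L$. The
restriction of $\best_L(\mu)$ to $L$ depends only on the restriction
of $\mu$ to $L$.

\subsection{Optimizing a Single Branch}

To \emph{pull} an object $t$ to an agent $v$ is to exchange objects
across the successive edges of the path from the holder of $t$ to $v$.
The pull is \emph{feasible} if all of these exchanges are swaps. The
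ideas in the next two lemmas go back to the treatment of paths by
Gourv\`es et al.~\cite{GLW17}. We prove them in the form that we need.

\begin{lemma}\label{lem:pull}
Consider a run from $\mu$ to $\nu$ on a tree, in which the first swap
involving agent $v$ gives $v$ the object $t$. Assume that the interior
vertices of the path from $\mu^{-1}(t)$ to $v$ have degree two. Then
pulling $t$ to $v$ is feasible in $\mu$, and some run from $\mu$ to
$\nu$ begins with this pull.
\end{lemma}

\begin{proof}
Let the path be $v_0,\ldots,v_k=v$. By Observation~\ref{ob:simple},
object $t$ follows this path. We claim that while $t$ is at $v_i$,
where $i<k$, no swap other than the next step of $t$ involves any of
$v_i,\ldots,v_k$. Such a swap cannot involve $v_i$ or $v_k$, so it
would move some object $b$ from $v_j$ to $v_{j+1}$, where $i<j<k-1$.
From then on, $b$ lies between $t$ and $v$, cannot move away from $v$,
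and does not reach $v$ before $t$ does. Hence $t$ can never pass $b$,
a contradiction.

By the claim, each of the $k$ steps of $t$ shares no agent with any
earlier swap that does not move $t$. Consecutive swaps on disjoint
pairs of agents commute, so these $k$ steps can be moved to the front
of the run.
\end{proof}

\begin{lemma}\label{lem:best}
Given constant-time preference comparisons, an internal run from $\mu$
to $\best_L(\mu)$ can be computed in $O(|L|^3)$ time.
\end{lemma}

\begin{proof}
Regard the path $L$ as the entire network, and let $v$ be its deepest
agent. By Observation~\ref{ob:simple}, agent $v$ swaps at most once.
So by Lemma~\ref{lem:pull}, the objects that $v$ can end up with are
$\mu(v)$ and those that can feasibly be pulled to $v$. We find the
favorite $t$ of $v$ among these objects in $O(|L|^2)$ time and pull it
to $v$, doing nothing if $t=\mu(v)$. By Lemma~\ref{lem:pull} again,
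the reachable matchings in which $v$ holds $t$ are exactly those that
can be reached after this pull without involving $v$. We therefore
delete $v$ and repeat.
\end{proof}

In general, trading with the center can take a branch beyond
$\best_L(\mu)$. The next lemma shows that such trades are of no help
at or beyond the final depth of an object that stays put or moves
outward.

\begin{lemma}\label{lem:shield}
Let $\nu$ belong to $\reach(\mu)$, and let $b$ be an object such that
$b=\mu_L(d)=\nu_L(p)$, where $d\leq p$. Let $\pi$ be a matching in
which no agent of $L$ holds $b$. If $\best_L(\mu)<_L\pi$, then
$\nu<_L\pi$.
\end{lemma}

\begin{proof}
Fix a run from $\mu$ to $\nu$. By Observation~\ref{ob:simple}, object
$b$ stays in $L$ and its depth never decreases. At any point of the
run, call an agent of $L$ \emph{deep} if its depth is at least the
current depth of $b$. The set of deep agents can only shrink. No swap
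involves exactly one deep agent, since such a swap would move $b$
toward $c$.

Keep only the swaps between two deep agents. By induction on the
length of the run, the retained swaps form a run from $\mu$, and each
deep agent holds the same object in the two runs at corresponding
times. The new run is internal to $L$, and its result $\nu'$ agrees
with $\nu$ on $L$ at all depths $p$ and greater.

We have $\nu'\leq_L\best_L(\mu)<_L\pi$. Since
$\nu'_L(p)=b\neq\pi_L(p)$, the greatest depth at which $\nu'$ and
$\pi$ differ is at least $p$. Hence $\nu<_L\pi$.
\end{proof}

\subsection{The Algorithm}

Algorithm~\ref{alg:star} makes one pass over the objects that the
center prefers to its endowment, and then optimizes each branch
separately. The matchings $\best_L(\cdot)$ computed in the first loop
are used only for comparison; the corresponding swaps are not carried
out.

\begin{algorithm}[ht]
\KwIn{An object-moving instance on a generalized star with center $c$}
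\KwOut{A Pareto-efficient matching in $\reach(\mu_0)$}
let $t_1,\ldots,t_k$ be the objects that $c$ prefers to $\mu_0(c)$,
from worst to best\;
$\mu=\mu_0$\;
\For{$i=1,\ldots,k$}{
  let $L$ be the branch containing $\mu^{-1}(t_i)$\;
  \If{pulling $t_i$ to $c$ is feasible in $\mu$}{
    let $\mu'$ be the result of this pull\;
    \If{$\best_L(\mu)<_L\best_L(\mu')$}{$\mu=\mu'$\;}
  }
}
\ForEach{branch $L$}{$\mu=\best_L(\mu)$\;}
\Return $\mu$
\caption{Pareto efficiency on a generalized star.}
\label{alg:star}
\end{algorithm}

At the start of iteration $i$, agent $c$ holds $\mu_0(c)$ or one of
$t_1,\ldots,t_{i-1}$, so the branch $L$ is well-defined.

\subsection{Proof of Correctness of Algorithm~\ref{alg:star}}

Let $\mu_i$ denote the value of $\mu$ after $i$ iterations of the
first loop, and let $\mu^*$ denote the output. An iteration alters a
branch $L$ only if this raises $\best_L(\mu)$ in the order $<_L$, and
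$\mu^*$ agrees with $\best_L(\mu_k)$ on $L$. This proves the following
observation.

\begin{ob}\label{ob:monotone}
For every branch $L$ and $0\leq i\leq k$, we have
$\best_L(\mu_i)\leq_L\mu^*$.
\end{ob}

\begin{lemma}\label{lem:invariant}
Let $\nu$ be a matching in $\reach(\mu_0)$ such that
$\nu\succeq\mu^*$. For $0\leq i\leq k$, there is a run from $\mu_i$ to
$\nu$ in which no swap gives $c$ any of $t_1,\ldots,t_i$.
\end{lemma}

\begin{proof}
We use induction on $i$, the case $i=0$ being trivial. Let $i\geq1$,
write $\mu=\mu_{i-1}$ and $t=t_i$, and let $t=\mu_L(d)$. Fix a run
from $\mu$ to $\nu$ as provided by the induction hypothesis. There are
two cases.

Case~1: $c$ receives $t$ in this run. Agent $c$ receives only objects
among $t_i,\ldots,t_k$, and does so in increasing order of preference.
Hence it receives $t$ in its first swap. By Lemma~\ref{lem:pull},
pulling $t$ to $c$ is feasible, and some run from $\mu$ to $\nu$
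begins with this pull. Let $\mu'$ be the result of the pull. If
$\mu_i=\mu'$, then the rest of that run has the required property,
since $c$ already holds $t_i$.

Suppose instead that the algorithm rejects the pull. The matchings
$\best_L(\mu)$ and $\best_L(\mu')$ assign different sets of objects to
$L$, so $\best_L(\mu')<_L\best_L(\mu)$. Let $b=\mu(c)$. The pull moves
$b$ from $c$ to depth $1$ of $L$, so Observation~\ref{ob:simple}
implies that $b=\nu_L(p)$ for some $p\geq1$. No agent of $L$ holds $b$
in $\best_L(\mu)$. We apply Lemma~\ref{lem:shield} with $\mu'$ in
place of $\mu$ and with $\pi=\best_L(\mu)$. Together with
Observation~\ref{ob:monotone}, this gives
$\nu<_L\best_L(\mu)\leq_L\mu^*$, which contradicts $\nu\succeq\mu^*$.

Case~2: $c$ does not receive $t$ in this run. If $\mu_i=\mu$, then the
same run has the required property. Suppose instead that the algorithm
pulls $t$ to $c$, so that $\best_L(\mu)<_L\best_L(\mu_i)$. Since $t$
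does not leave $L$ in the run, $t=\nu_L(p)$ for some $p$.

Case~2.1: $p\leq d$. Agent $\at{L}{p}$ gives up $t$ during the pull
made by the algorithm. Hence it prefers $\mu^*_L(p)$ to $t=\nu_L(p)$,
which contradicts $\nu\succeq\mu^*$.

Case~2.2: $p>d$. No agent of $L$ holds $t$ in $\best_L(\mu_i)$.
Lemma~\ref{lem:shield} with $b=t$ and $\pi=\best_L(\mu_i)$ gives
$\nu<_L\best_L(\mu_i)\leq_L\mu^*$, again a contradiction.
\end{proof}

\begin{theorem}\label{thm:star}
In the object-moving model, \PE\ on generalized stars can be solved in
$O(n^4)$ time. A run leading to the output matching is found within
the same bound.
\end{theorem}

\begin{proof}
The algorithm changes $\mu$ only through swaps, so it yields a run
from $\mu_0$ to $\mu^*$. Let $\nu$ in $\reach(\mu_0)$ satisfy
$\nu\succeq\mu^*$. By Lemma~\ref{lem:invariant} with $i=k$, there is a
run from $\mu_k$ to $\nu$ in which $c$ does not swap. Thus
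$\nu(c)=\mu^*(c)$, and $\nu\leq_L\best_L(\mu_k)\leq_L\mu^*\leq_L\nu$
for every branch $L$. Hence $\nu=\mu^*$, so $\mu^*$ is
Pareto-efficient.

After tabulating the ranks of all objects in $O(n^2)$ time, we can
compare preferences in constant time. The algorithm then tests fewer
than $n$ pulls to $c$ and invokes Lemma~\ref{lem:best} $O(n)$ times.
\end{proof}

\section{NP-Hardness on Trees with Mobile Agents}
\label{sec:agents}

In this section we work in the agent-moving model. Let $q=m+r$,
$M=10r+3$, and $K=2M$.

\subsection{Description of the Reduction}

The tree contains a path of objects
\[
s_0,\ s_1,\ \ldots,\ s_K,\ \bar s_K,\ \ldots,\ \bar s_1,\ \bar s_0,
\]
which we call the \emph{spine} and picture from left to right. The
\emph{left half} consists of $s_0,\ldots,s_K$, a number of branches at
$s_0$, and the agents endowed with these objects. The \emph{right
half} is a mirror image of the left half, including the preferences,
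with the roles of $s_i$ and $\bar s_i$ interchanged. We describe the
left half only.

For $i$ in $[K+1]$, object $s_{i-1}$ is the endowment of an agent
$F_i$, called a \emph{filler}. The agent endowed with $\at{L}{d}$ is
called the $d$th \emph{native} of branch $L$. There are three kinds of
branches.
\begin{itemize}
\item For each of the $2r$ literals $\lambda$, there is a branch
$V_\lambda$. Its first native is $N_\lambda$. Its other natives are
agents $P_{\lambda,j}$, one for each clause $C_j$ containing
$\lambda$, in increasing order of $j$.
\item For each $j$ in $[q+2]$, there is a branch $T_j$ with two
objects. Its first native is $D_j$ and its second native is $E_j$.
\item For each $i$ in $[K]$, there is a branch $L_i$ with one object.
Its native is $H_i$.
\end{itemize}
Let $a_1,\ldots,a_{5r}$ be a list of the natives of the branches
$V_\lambda$ that begins with
$N_{x_1},N_{\neg x_1},\ldots,N_{x_r},N_{\neg x_r}$ and continues with
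the agents $P_{\lambda,j}$ in nondecreasing order of $j$. The natives
of each $V_\lambda$ appear in this list in order of depth.

The following agents, and no others, have a \emph{target} object.
\begin{center}
\begin{tabular}{lll}
\toprule
Agent & Target & Condition\\
\midrule
$F_i$ & $\at{L_i}{1}$ & $i\in[K]$\\
$P_{\lambda,j}$ & $\at{T_j}{1}$ & $\lambda$ occurs in $C_j$\\
$N_{x_h}$, $N_{\neg x_h}$ & $\at{T_{m+h}}{1}$ & $h\in[r]$\\
$E_j$ & $\at{T_{j+1}}{2}$ & $j\in[q]$\\
$D_{q+1}$ & $\at{T_{q+2}}{2}$ & \\
$H_1$ & $\at{T_1}{2}$ & \\
$H_{1+k}$, $H_{1+5r+k}$ & $\at{V_\lambda}{|V_\lambda|-d+1}$
 & $a_k$ is the $d$th native of $V_\lambda$\\
$H_{M-1}$ & $\at{T_{q+2}}{1}$ & \\
$H_M$ & $\at{T_{q+1}}{1}$ & \\
\bottomrule
\end{tabular}
\end{center}
No native has a target in its own branch. Every native other than
$D_{q+1}$, $H_{M-1}$, and $H_M$ is called a \emph{runner}. Fillers are
not runners.

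The preference list of an agent of the left half, in increasing order,
is the concatenation of the following sequences:
\begin{enumerate}
\item the objects on the path from its endowment to $s_0$;
\item if it is a runner, the objects
$s_1,\ldots,s_K,\bar s_K,\ldots,\bar s_{M+1}$;
\item if it has a target $\at{L}{d}$, the objects
$\at{L}{1},\ldots,\at{L}{d}$;
\item if it is a runner, the objects $\bar s_M,\ldots,\bar s_1$, which
we call its \emph{prizes}.
\end{enumerate}
Thus an agent can move only toward $s_0$ until it arrives there. It
can then head for its target, if it has one, or along the spine, if it
is a runner. The only objects that an agent prefers to its target are
its prizes.

The tree has $O(m+r)$ vertices, and only $s_0$ and $\bar s_0$ have
degree greater than two.

\subsection{Correctness of the Reduction}

A swap across the edge $(s_0,s_1)$ is a \emph{push} in the left half,
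and a swap across $(\bar s_0,\bar s_1)$ is a push in the right half.
An agent that moves from $s_0$ into a branch is an \emph{entrant} of
that branch. By symmetry, whatever we prove about the left half also
holds for the right half.

\begin{lemma}\label{lem:fifo}
In any run from $\mu_0$, the $d$th entrant of a branch is replaced at
$s_0$ by the $d$th native of that branch, and the $i$th push in the
left half brings $F_{i+1}$ to $s_0$.
\end{lemma}

\begin{proof}
By Observation~\ref{ob:simple}, only natives can leave a branch. While
they are in the branch they all move in the same direction, so they
keep their order. Similarly, an agent that moves from $s_1$ to $s_0$
starts to the right of this edge and finds $s_0$ acceptable, so it is
one of $F_2,\ldots,F_{K+1}$. These agents keep their order on the
spine.
\end{proof}

Call a matching in $\reach(\mu_0)$ \emph{successful} if $F_{M+1}$
holds $s_0$ or its target, or if the mirror image of this condition
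holds in the right half. By Lemma~\ref{lem:fifo}, a run from $\mu_0$
ends in a successful matching if and only if it makes at least $M$
pushes in one of the halves.

\begin{lemma}\label{lem:agentsSound}
If there is a successful matching, then $f$ is satisfiable.
\end{lemma}

\begin{proof}
Consider a run with at least $M$ pushes in, say, the left half. Agents
$F_{M-1}$, $F_M$, and $F_{M+1}$ occupy $s_0$ in this order. Agent
$F_{M-1}$ can leave $s_0$ only by entering $L_{M-1}$, which brings
$H_{M-1}$ to $s_0$. This agent can leave only for its favorite object
$\at{T_{q+2}}{1}$, which it then keeps. In the same way, $F_M$ is
later replaced by $H_M$, which enters $T_{q+1}$. If $H_M$ were the
first entrant of $T_{q+1}$, it would be replaced by $D_{q+1}$. The
only possible next step of $D_{q+1}$ is to $\at{T_{q+2}}{1}$, so
$D_{q+1}$ would remain at $s_0$ and $F_{M+1}$ could not arrive. Hence
$T_{q+1}$ has two entrants.

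Suppose that $T_j$ has two entrants, where $j\leq q+1$. When the
second one enters, $E_j$ is at depth $1$, so the first is at depth
$2$. The first entrant is therefore the unique agent with target
$\at{T_j}{2}$, and the second has target $\at{T_j}{1}$. If $j\geq2$,
then the first entrant is $E_{j-1}$. By Lemma~\ref{lem:fifo}, it was
brought to $s_0$ by the second entrant of $T_{j-1}$.

By downward induction, each of $T_1,\ldots,T_q$ has a second entrant,
and these agents occupy $s_0$ in increasing order of $j$. For $j$ in
$[m]$, the second entrant of $T_j$ is $P_{\lambda_j,j}$ for some
literal $\lambda_j$ of $C_j$. For $h$ in $[r]$, the second entrant of
$T_{m+h}$ is $N_{\kappa_h}$ for some $\kappa_h$ in $\{x_h,\neg x_h\}$.
If $\lambda_j=\kappa_h$ for some $j$ and $h$, then $P_{\lambda_j,j}$
reaches $s_0$ before the first native of its own branch, contrary to
Lemma~\ref{lem:fifo}. Hence the assignment that makes every $\kappa_h$
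false makes every $\lambda_j$ true.
\end{proof}

\begin{lemma}\label{lem:agentsLimit}
In an unsuccessful matching of $\reach(\mu_0)$, no agent holds one of
its prizes, and in both halves every $H_i$ with $i>M$ holds its
endowment.
\end{lemma}

\begin{proof}
Consider a run with fewer than $M$ pushes in each half. To obtain a
prize, a left runner has to cross the $K-M+1>M$ edges between $s_K$
and $\bar s_M$. By Observation~\ref{ob:simple}, it has a different
partner in each of these swaps. Each partner moves leftward from one
of $\bar s_K,\ldots,\bar s_M$. Left agents cannot do this, since they
would be turning back. Right fillers move only rightward on the spine,
and the other right agents that are not runners find these objects
unacceptable. So the partners are right runners. Each of them arrived
at $\bar s_1$ by a separate push in the right half, a contradiction.

Agent $H_i$ can leave its endowment only when $F_i$ is at $s_0$. This
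requires $i-1$ pushes, which is impossible if $i>M$.
\end{proof}

\begin{lemma}\label{lem:agentsComplete}
If $f$ is satisfiable, then there is a successful matching $\mu^*$
with the following properties in both halves: agent $F_{K+1}$ holds
its favorite object, and every agent other than
$F_{K+1},H_{M+1},\ldots,H_K$ holds its target or one of its prizes.
\end{lemma}

\begin{proof}
Fix a satisfying assignment, and a true literal $\lambda_j$ in each
clause $C_j$. We first perform $K$ rounds of swaps in the left half.
The rounds are composed of two operations on the agent at $s_0$.

The first operation is to \emph{settle}, that is, to walk to the
target. Suppose that a branch $L$ has had $d-1$ entrants and that they
hold its $d-1$ deepest objects. The other objects of $L$ are then held
by natives, each of whom gains by a step toward $s_0$. So an agent
with target $\at{L}{|L|-d+1}$ can settle, and this brings the $d$th
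native of $L$ to $s_0$. In other words, settling is always possible as
long as each branch is filled consecutively from its deep end.

The second operation is to \emph{exit}, and it is performed once, at
the end of each round. In round $i$, the exiting agent is a runner and
walks along the spine to $s_{K-i+1}$. This is possible because
$s_1,\ldots,s_{K-i+1}$ are held by $F_{i+1},\ldots,F_{K+1}$ at that
time. It brings $F_{i+1}$ to $s_0$.

Round $i$ begins with $F_i$ settling, which brings $H_i$ to $s_0$. For
each round we now list the agents that successively occupy $s_0$ from
this point on. The last agent listed exits, and the others settle.
\begin{enumerate}
\item In round $1$, the list is $H_1,D_1$.

\item In round $i=1+k$, where $k\in[5r]$, let $a_k$ be a native of
$V_\lambda$. If $\lambda$ is false, the list is $H_i$. If
$a_k=P_{\lambda_j,j}$ for some $j$, it is $H_i,a_k,E_j,D_{j+1}$.
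Otherwise, it is $H_i,a_k$.

\item In round $i=1+5r+k$, where $k\in[5r]$, let $a_k$ be a native of
$V_\lambda$. If $\lambda$ is true, the list is $H_i$. If $\lambda$ is
false and $a_k=N_\lambda$, with target $\at{T_j}{1}$, the list is
$H_i,a_k,E_j,D_{j+1}$, followed by $D_{q+2}$ in the case $j=q$.
Otherwise, it is $H_i,a_k$.

\item In round $M-1$, the list is $H_{M-1},E_{q+2}$. In round $M$, it
is $H_M,E_{q+1}$.

\item In round $i>M$, the list is $H_i$.
\end{enumerate}
Each list ends with a runner. Branch $V_\lambda$ is filled from its
deep end in the rounds of item~2 if $\lambda$ is true, and in those of
item~3 if $\lambda$ is false. The objects of the branches $T_j$ are
filled in the order
\[
\at{T_1}{2},\at{T_1}{1},\ldots,\at{T_q}{2},\at{T_q}{1},
\at{T_{q+1}}{2},\at{T_{q+2}}{2},\at{T_{q+2}}{1},\at{T_{q+1}}{1}.
\]
Hence all of the operations are possible and bring the stated agents
to $s_0$. Moreover, every native other than $H_{M+1},\ldots,H_K$
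settles or exits in the first $M$ rounds. Agents $F_1,\ldots,F_K$
settle, and $F_{K+1}$ ends at $s_0$.

Next we perform the same rounds in the right half. Now
$s_1,\ldots,s_K$ are held by left runners and
$\bar s_K,\ldots,\bar s_1$ by right runners. On these $2K$ objects, a
left runner gains from each step to the right, and a right runner
gains from each step to the left. So the two blocks of runners can
pass through each other by $K^2$ swaps. Let $\mu^*$ be the result. The
left runner that exited in round $i$ moves $K$ steps, from
$s_{K-i+1}$ to $\bar s_i$, and this is a prize if $i\leq M$. The right
half is symmetric.
\end{proof}

\begin{theorem}\label{thm:agents}
In the agent-moving model, \PE\ is NP-hard on trees with exactly two
vertices of degree greater than two.
\end{theorem}

\begin{proof}
The instance can be built in polynomial time. Let $\mu$ be any
solution to it. We show that $\mu$ is successful if and only if $f$ is
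satisfiable. One direction is Lemma~\ref{lem:agentsSound}.

For the other, suppose that $f$ is satisfiable and $\mu$ is
unsuccessful, and let $\mu^*$ be given by
Lemma~\ref{lem:agentsComplete}. By Lemma~\ref{lem:agentsLimit}, no
agent holds one of its prizes in $\mu$. Hence any agent that holds its
target or a prize in $\mu^*$ is at least as well off in $\mu^*$ as in
$\mu$. In each half, the same is true of $F_{K+1}$, which holds its
favorite object in $\mu^*$, and of $H_{M+1},\ldots,H_K$, which hold
their endowments in $\mu$. Thus $\mu^*\succeq\mu$. Since only $\mu^*$
is successful, it dominates $\mu$, a contradiction.
\end{proof}

\section{NP-Hardness on Trees with Mobile Objects}
\label{sec:objects}

We now return to the object-moving model.

\subsection{Description of the Reduction}

We first express $f$ as a problem of finding a path that avoids
forbidden pairs of nodes, a problem whose NP-completeness is due to
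Gabow, Maheshwari, and Osterweil~\cite{GMO76}. We spell out the
digraph because we need a particular ordering of its nodes.

Number the literal occurrences of $f$ from $1$ to $3r$. The
\emph{nodes} are $z$ and, for $0\leq h\leq3r$, two nodes $u_h$ and
$v_h$. For each literal, link the nodes $u_h$ of its occurrences into
a directed path, called a chain. Each of $z,u_0,v_1,\ldots,v_{3r}$ is
a chain by itself. Arrange the chains in successive layers as follows:
first $z$; then, for each variable in turn, a layer with the chains of
its two literals; then $u_0$; then, for each clause in turn, a layer
with the nodes $v_h$ of the occurrences in that clause. Add an arc
from the last node of each chain to the first node of each chain in
the next layer. The node $v_0$ is isolated.

The nodes of the last layer are the \emph{terminals}. A directed path
from $z$ to a terminal is \emph{good} if there is no $h$ for which it
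contains both $u_h$ and $v_h$. A path from $z$ to a terminal selects
one literal of each variable, which we regard as false, and one
occurrence in each clause. It is good exactly when all of the selected
occurrences are true. This gives the following observation.

\begin{ob}\label{ob:good}
There is a good path if and only if $f$ is satisfiable.
\end{ob}

Order the nodes layer by layer so that all arcs point forward, with
$v_0$ last. Let $\pred(w)$ denote the set of nodes with an arc to $w$.
The placement of $u_0$ and $v_0$ ensures the following property.

\begin{ob}\label{ob:order}
For every $h$, the nodes in $\pred(u_h)$ precede $u_h$, while $v_h$
and the nodes in $\pred(v_h)$ follow $u_h$.
\end{ob}

In particular, the four sets $\{u_h\}$, $\pred(u_h)$, $\{v_h\}$, and
$\pred(v_h)$ are disjoint. Let $I_h$ denote their union.

We can now describe the tree of agents. Each node of the digraph
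serves as an object. The root of the tree is an agent $c$, endowed
with $z$. For $0\leq h\leq3r$, agent $c$ has a child $y_h$, called a
\emph{hub}, that is endowed with $u_h$. The hub has a child $y'_h$
endowed with a new object $b_h$.

For each $w$ in $I_h$, we attach to $y_h$ a \emph{switch} $S(h,w)$.
It has four agents of its own, denoted $\alpha$, $\beta$, $\gamma$,
and $\delta$, and the edges $(y_h,\alpha)$, $(\alpha,\beta)$,
$(\alpha,\gamma)$, and $(\gamma,\delta)$. We denote the endowments of
these four agents by $e$, $t$, $p$, and $p'$, respectively. In the
switch $S(h,u_h)$, the object $t$ is the node $v_h$. All other
endowments in switches are new objects.

Let $R_h$ be the set of all objects $e$ and $t$ of the switches
attached to $y_h$, except for $v_h$. We call the elements of
$R=\bigcup_hR_h$ \emph{receipts}. We order $R$ by increasing $h$,
placing the objects of type $t$ before those of type $e$ within each
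$R_h$. For each receipt $\rho$, agent $c$ has a child, called the
\emph{banker} of $\rho$, that is endowed with a new object $g(\rho)$,
called a \emph{coin}. Let $\Gamma$ be the set of coins.

Recall that preference lists are increasing. The agents of $S(h,w)$
have the lists
\begin{align*}
\alpha&:\ e<\Gamma<p<t<w<p', & \beta&:\ t<e<p,\\
\gamma&:\ p<\Gamma<p'<t, & \delta&:\ p'<\Gamma.
\end{align*}
If $\rho_1,\ldots,\rho_k$ are the elements of $R_h$ in order, then
$y_h$ and $y'_h$ have the lists
\begin{align*}
y_h&:\ u_h<\pred(u_h)<v_h<\pred(v_h)
 <\rho_1<g(\rho_1)<\cdots<\rho_k<g(\rho_k)<b_h,\\
y'_h&:\ b_h<\Gamma.
\end{align*}
The list of $c$ begins with all of the nodes in order. It continues
with $g(\rho)<\rho$ for each $\rho$ in $R$, in order. The list of the
banker of $\rho$ consists of $g(\rho)$ followed by the terminals and
the receipts.

The instance has polynomial size, and every agent is within distance
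four of $c$.

\subsection{Correctness of the Reduction}

Call a run from $\mu_0$ \emph{coin-free} if no banker swaps in it.
Equivalently, every coin is still with its banker at the end of the
run, in which case we also call the resulting matching coin-free.

\begin{lemma}\label{lem:coinFree}
The following statements hold throughout any coin-free run.
\begin{enumerate}
\item No agent $y'_h$, $\gamma$, or $\delta$ swaps.
\item In each switch $S(h,w)$, agent $\alpha$ holds $e$, $t$, or $w$,
and agent $\beta$ holds $t$ or $e$. In any swap between $\alpha$ and
$y_h$, agent $\alpha$ receives $w$.
\item Agent $c$ holds a node.
\end{enumerate}
\end{lemma}

\begin{proof}
Agents $y'_h$ and $\delta$ trade only for coins, so they keep $b_h$
and $p'$. The first swap of $\gamma$ would therefore have to give $p$
to $\alpha$ in return for $t$. But $\alpha$ prefers $t$ to $p$. This
proves part~1.

The first sentence of part~2 follows, since $p$, $p'$, and the coins
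do not move. The objects $e$ and $t$ start inside the switch, so by
Observation~\ref{ob:simple} they cannot enter it from $y_h$. This
proves the second sentence.

If part~3 fails, consider the first swap in which $c$ receives a
receipt, say one in $R_h$. By Observation~\ref{ob:simple}, the other
agent is $y_h$, and it receives a node in return. But $y_h$ prefers
every element of $R_h$ to every node.
\end{proof}

\begin{lemma}\label{lem:objectsSound}
If some run from $\mu_0$ is not coin-free, then $f$ is satisfiable.
\end{lemma}

\begin{proof}
Consider the longest coin-free prefix of such a run, and let
$z=w_0,\ldots,w_\ell$ be the objects successively held by $c$ during
this prefix. By Lemma~\ref{lem:coinFree}, they are nodes. The next
swap gives $w_\ell$ to a banker, so $w_\ell$ is a terminal.

Let $i$ belong to $[\ell]$. Agent $c$ receives $w_i$ from some hub
$y_h$. By Observation~\ref{ob:simple}, object $w_i$ starts in the
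subtree of $y_h$, so it is $u_h$ or $v_h$. Since both agents gain,
$w_{i-1}$ precedes $w_i$ in the order of the nodes and follows $w_i$
in the list of $y_h$. If $w_i=u_h$, then Observation~\ref{ob:order}
implies that $w_{i-1}$ belongs to $\pred(u_h)$. If $w_i=v_h$, then the
list of $y_h$ implies that $w_{i-1}$ belongs to $\pred(v_h)$. Thus
$w_0,\ldots,w_\ell$ is a directed path.

Suppose that $v_h$ lies on this path. Then $v_h$ leaves $S(h,u_h)$
during the prefix, and by part~2 of Lemma~\ref{lem:coinFree} it does
so in exchange for $u_h$. The simple path traced by $u_h$ thus leads
from its starting point $y_h$ into the switch, and never visits $c$.
Hence the path is good, and Observation~\ref{ob:good} applies.
\end{proof}

For the converse, we use two ways of operating a switch $S(h,w)$ that
is \emph{untouched}, meaning that none of its agents has swapped.

An \emph{early pass} is possible when $y_h$ holds $w$. Agent $\alpha$
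swaps with $\beta$ and then with $y_h$. Afterward $y_h$ holds $t$,
agent $\alpha$ holds $w$, and agent $\beta$ holds $e$. The hub gains
because either $w=u_h$ and $t=v_h$, or $t$ belongs to $R_h$.

A \emph{late pass} is possible when $y_h$ holds a coin $g$ and prefers
$e$ to $g$. It consists of the five swaps shown below. Each column is
nondecreasing in the ranking of the corresponding agent.
\begin{center}
\begin{tabular}{cccccc}
\toprule
Swap & $y_h$ & $\alpha$ & $\beta$ & $\gamma$ & $\delta$\\
\midrule
(start) & $g$ & $e$ & $t$ & $p$ & $p'$\\
$y_h,\alpha$ & $e$ & $g$ & $t$ & $p$ & $p'$\\
$\alpha,\gamma$ & $e$ & $p$ & $t$ & $g$ & $p'$\\
$\gamma,\delta$ & $e$ & $p$ & $t$ & $p'$ & $g$\\
$\alpha,\beta$ & $e$ & $t$ & $p$ & $p'$ & $g$\\
$\alpha,\gamma$ & $e$ & $p'$ & $p$ & $t$ & $g$\\
\bottomrule
\end{tabular}
\end{center}

\begin{lemma}\label{lem:objectsComplete}
If $f$ is satisfiable, then some matching in $\reach(\mu_0)$ dominates
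every coin-free matching.
\end{lemma}

\begin{proof}
Let $z=w_0,\ldots,w_\ell$ be a good path. We construct a run in three
phases.

In the first phase, we make an early pass of $S(h,u_h)$ for each $h$
such that $u_h$ is not on the path. Since the path is good, each of
$w_1,\ldots,w_\ell$ is now held by the hub of the same index $h$, and
these hubs are distinct. For $i=1,\ldots,\ell$, agent $c$ then gives
$w_{i-1}$ to the holder of $w_i$ in return for $w_i$. Both agents
gain, since $w_{i-1}$ belongs to $\pred(w_i)$.

Now $c$ holds a terminal, and each hub $y_h$ holds a node $w$ in
$I_h\setminus\{u_h\}$. In the second phase, each hub makes an early
pass of the corresponding switch $S(h,w)$, which is untouched. It
thereby obtains a receipt of type $t$.

In the third phase, we process the hubs in increasing order of $h$.
For hub $y_h$ we perform the following steps.
\begin{enumerate}
\item Let $\rho$ be the receipt held by $y_h$. Agent $c$ swaps with
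the banker of $\rho$ and then with $y_h$. Now $c$ holds $\rho$ and
$y_h$ holds $g(\rho)$.
\item If $y_h$ has an untouched switch, choose the one whose object
$e$ comes first in $R$, make a late pass of it, and return to step~1.
\item Otherwise, $y_h$ swaps with $y'_h$ and obtains $b_h$.
\end{enumerate}
Within $R_h$, the receipts of type $t$ precede those of type $e$.
Hence the successive values of $\rho$ increase in the order of $R$
over the whole phase, and no banker is used twice. At the start of
step~1, agent $c$ holds a terminal or a receipt preceding $\rho$, so
its exchange with the banker is a swap. Its exchange with $y_h$ is a
swap because $c$ prefers $\rho$ to $g(\rho)$ while $y_h$ prefers
$g(\rho)$ to $\rho$. In step~2, the chosen object $e$ follows $\rho$
in $R_h$, so $y_h$ prefers $e$ to $g(\rho)$. In step~3, agent $y_h$
receives its favorite object and $y'_h$ receives a coin.

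Let $\mu^*$ be the final matching and let $\mu$ be any coin-free
matching. We compare them using Lemma~\ref{lem:coinFree}. The bankers
and the agents $y'_h$, $\gamma$, and $\delta$ hold their endowments in
$\mu$. The hubs hold their favorite objects in $\mu^*$. Every switch
$S(h,w)$ has undergone a pass, so in $\mu^*$ its agent $\alpha$ holds
$w$ or $p'$, and its agent $\beta$ holds $e$ or $p$. In $\mu$, these
two agents hold nothing better than $w$ and $e$, respectively.
Finally, $c$ holds a receipt in $\mu^*$ and a node in $\mu$. Hence
$\mu^*$ dominates $\mu$.
\end{proof}

\begin{theorem}\label{thm:objects}
In the object-moving model, \PE\ is NP-hard on trees of radius at most
four.
\end{theorem}

\begin{proof}
The instance can be built in polynomial time. Let $\mu$ be any
solution to it. If $f$ is unsatisfiable, then $\mu$ is coin-free by
Lemma~\ref{lem:objectsSound}. If $f$ is satisfiable, then $\mu$ is not
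coin-free by Lemma~\ref{lem:objectsComplete}. So we can decide whether
$f$ is satisfiable by inspecting the objects that the bankers hold in
$\mu$.
\end{proof}

\section{Concluding Remarks}
\label{sec:concs}

Together with the algorithm of Li et al.~\cite{LPS21}, our results
show that in both models, \PE\ is solvable in polynomial time on
generalized stars and NP-hard on trees.

Some finer questions remain. In the agent-moving model, two vertices
of degree greater than two suffice for hardness. Our reduction for the
object-moving model uses an unbounded number of them, and we do not
know whether that model is tractable when their number is fixed. Both
reductions also use vertices of large degree, so trees of bounded
degree are not covered. Finally, Algorithm~\ref{alg:star} computes
each branch optimum from scratch, and it would be interesting to bring
its running time closer to the $O(n^2\log n)$ bound known for mobile
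agents.

\end{document}
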